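\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{The nonlinear Schr\"odinger equation:\\ soliton dynamics without compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Benci, Ghimenti and Micheletti proved that the barycenter $q_h$ of a concentrated soliton in a confining potential $V$ satisfies
\[
\ddot q_h(t)+\nabla V(q_h(t))=H_h(t),\qquad \sup_{t\in\R}|H_h(t)|\to0\ \text{ as }h\to0 .
\]
We give a short proof which uses no compactness argument. The concentration of the soliton follows from one inequality, obtained by cutting the solution off to a ball, dilating the piece, and integrating over the center of the ball. The proof also bounds $H_h$ by a power of $h$.
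\end{abstract}

\tableofcontents

\section{Introduction}

A soliton is a lump of a nonlinear field which holds together as it moves. If the lump is very small, one expects an external potential to act on it as on a material point. For the nonlinear Schr\"odinger equation (NSE), Benci, Ghimenti and Micheletti \cite{BGM} proved that this is so for all times. This note gives an elementary proof of their theorem.

Let $N\ge2$, let $\alpha,\gamma\in\R$, and put
\[
\kappa=\alpha-\gamma,\qquad \beta=1+\frac\kappa2 .
\]
The problem to be studied is
\begin{equation}\label{Ph}\tag{$P_h$}
\left\{
\begin{array}{l}
\displaystyle ih\,\partial_t\psi=-\frac{h^2}{2}\Delta\psi+\frac1{2h^\alpha}W'(h^\gamma|\psi|)\frac{\psi}{|\psi|}+V(x)\psi,\\[3mm]
\psi(0,x)=\varphi_h(x),
\end{array}\right.
\end{equation}
and the position of a solution is described by its \emph{barycenter}
\[
q_h(t)=\int x\,\rho(t,x)\,dx,\qquad \rho(t,x)=\frac{|\psi(t,x)|^2}{\|\psi(t)\|_{L^2}^2}.
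\]
The profile of the soliton comes from the minimization problem
\[
m=\inf_{u\in S_\sigma}J(u),\qquad J(u)=\int\Big(\frac12|\nabla u|^2+W(|u|)\Big),
\]
where $S_\sigma=\{u\in H^1:\|u\|_{L^2}=\sigma\}$. Throughout, $\sigma$ lies in the range where $m<0$, and $U$ is a \emph{ground state}, that is, a positive radial minimizer (see Remark \ref{remU}). For some $\omega\in\R$ it solves
\begin{equation}\label{eqU}
-\Delta U+W'(U)=2\omega U .
\end{equation}
Given $q_0,\mathbf v\in\R^N$ and $K>0$, we take
\begin{equation}\label{datum}
\varphi_h(x)=h^{-\gamma}(U+w_h)\Big(\frac{x-q_0}{h^\beta}\Big)e^{\frac ih\mathbf v\cdot x},
\end{equation}
where
\begin{equation}\label{small}
U+w_h\in S_\sigma,\qquad \|w_h\|_{H^1}\le Kh^\kappa,\qquad \int V(q_0+h^\beta y)|w_h(y)|^2dy\le K .
\end{equation}
When $V=0$ and $w_h=0$, this bump travels rigidly with velocity $\mathbf v$.

The hypotheses on the equation are those of \cite{BGM}:
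\begin{description}
\item[(i)] $\psi$ is a solution of \eqref{Ph} in $C^0(\R,H^2)\cap C^1(\R,L^2)$.
\item[(ii)] $W:\R^+\to\R$ is of class $C^3$ and
\begin{gather}
W(0)=W'(0)=W''(0)=0,\tag{$W_0$}\label{W0}\\
|W''(s)|\le c_1s^{p_1-2}+c_2s^{p_2-2},\qquad 2<p_1\le p_2<2^*,\tag{$W_1$}\label{W1}\\
W(s)\ge-cs^\nu\ \text{ for large }s,\qquad 2<\nu<2+\tfrac4N,\tag{$W_2$}\label{W2}\\
W(s_0)<0\ \text{ for some }s_0>0.\tag{$W_3$}\label{W3}
\end{gather}
\item[(iii)] $V:\R^N\to\R$ is of class $C^2$ and, for some $R_1>1$, $a>1$, $b\in(0,1)$,
\begin{gather}
V\ge0,\tag{$V_0$}\label{V0}\\
|\nabla V(x)|\le V(x)^b\quad\text{for }|x|>R_1,\tag{$V_1$}\label{V1}\\
V(x)\ge|x|^a\quad\text{for }|x|>R_1.\tag{$V_2$}\label{V2}
\end{gather}
\end{description}

\begin{theorem}\label{main}
Suppose that (i), (ii), (iii) hold, that $\alpha>\gamma$, and that $\varphi_h$ is given by \eqref{datum}, \eqref{small}. Then $q_h$ is of class $C^2$ and
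\[
\ddot q_h(t)+\nabla V(q_h(t))=H_h(t),\qquad \sup_{t\in\R}|H_h(t)|\to0\ \text{ as }h\to0 .
\]
More precisely, with $\mu=\max\{b,1/a\}<1$ and for small $h$,
\begin{equation}\label{rate}
\sup_{t\in\R}|H_h(t)|\le C\big(h+h^{(1-\mu)\kappa/2}\big).
\end{equation}
If $w_h$ is real and $\int y\,|U+w_h|^2dy=0$, in particular if $w_h=0$, then $q_h(0)=q_0$ and $\dot q_h(0)=\mathbf v$. In every case $q_h(0)\to q_0$ and $\dot q_h(0)\to\mathbf v$.
\end{theorem}

The introduction of \cite{BGM} is informal on three points. The next remarks explain how they are made precise here; none of them is used in the proof.

\begin{rem}\label{remU}
In \cite{BGM}, $U$ is first introduced as a positive radial solution of \eqref{eqU}, but the precise theorem (Section 4.2 there) and its proof concern minimizers. The condition $m<0$ is part of that setting. Indeed, the proof in \cite{BGM} uses strict subadditivity of the infimum in $\sigma^2$, and this forces $m<0$ because the infimum is never positive. The survey \cite[Lemma 1]{BGMs}, following \cite{BBGM}, is explicit: by \eqref{W3}, $m<0$ for $\sigma$ above a threshold, and ground states are constructed in this range. We need \eqref{W3} for nothing else. A minimizer with $m=0$ can exist only at the threshold itself, since enlarging it by a dilation makes $J$ negative. That value is covered neither by the proof in \cite{BGM} nor here.
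\end{rem}

\begin{rem}
The last condition in \eqref{small} amounts to $\int V|\varphi_h|^2\le Ch^{N\beta-2\gamma}$. This is the bound imposed on the admissible data in \cite[Section 3.2]{BGM}, where the exponent is printed as $N\beta-2\alpha$ but used as $N\beta-2\gamma$. The introduction of \cite{BGM} writes instead $\int V|w_h|^2\le Ch^\kappa$, with $V$ not rescaled. That implies our condition whenever $V(q_0+\lambda y)\le C(1+V(y))$ for $0<\lambda\le1$, for instance if $V$ is comparable to a power of $|x|$ at infinity.

For general $V$ the rescaling cannot be omitted. Let $V=|x|^2+|x|^4\sin^4(\log|x|)$ for $|x|\ge1$, $q_0=0$, $h^\beta=e^{-(j+1/2)\pi}$ and $Y=e^{k\pi}$, with $j,k\in\mathbb N$. Let $w_h$ be a bump of unit width and height $h^\kappa/Y$ centered at $Ye_1$, plus the small multiple of $U$ which restores the $L^2$ norm. Then $\|w_h\|_{H^1}+\int V|w_h|^2\le Ch^\kappa$ for all $k$. But for fixed $h$ and $k\to\infty$ we have $q_h(0)\to0$, while $\int\partial_1V\rho(0,x)\,dx$ grows like $Y$. By \eqref{newton} below, $H_h(0)$ is then unbounded.
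\end{rem}

\begin{rem}
The equalities $q_h(0)=q_0$ and $\dot q_h(0)=\mathbf v$ are stated in \cite{BGM} for every perturbation, but a perturbation which is not centered displaces the barycenter. The exact values are given in \eqref{initial}. In \cite{BGMs} the equalities are stated for $w_h=0$.
\end{rem}

On bounded time intervals, soliton dynamics goes back to Bronski and Jerrard \cite{BJ} and Keraani \cite{Ke}; a recent result of this kind is due to Ardila and Carles \cite{AC}. Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS,JFGS} reach long finite times under a nondegeneracy condition. The method of \cite{BGM} needs neither uniqueness nor nondegeneracy of $U$. It was reviewed in \cite{BGMs} and developed for bounded potentials in \cite{BGM2} and for the Choquard equation in \cite{BDGS}.

We keep the plan of \cite{BGM}: the energy stays close to its minimum, hence the solution stays concentrated, hence the mean force is close to the force at the barycenter. The difficulty is in the second step. In the proofs known to us it rests on the compactness of minimizing sequences up to translations \cite{Lions}. In \cite{BGM} this involves Ekeland's principle, the sign of the Lagrange multipliers, a splitting lemma for Palais--Smale sequences, strict subadditivity, and decay estimates uniform over all ground states. Here all of this is replaced by the direct computation of Proposition \ref{conc}. It says nothing about the shape of the solution, which the theorem does not require. We also avoid the regularizations used in \cite{BGM} to differentiate $q_h$.

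The two ingredients of that computation are classical. Integrating a cutoff over all its translates is the device of Lieb \cite{Lieb}. Changing the $L^2$ norm by a dilation is a usual way of proving subadditivity, see e.g.\ \cite{Lions,Sh}. The idea of deducing tightness directly from a quantitative form of subadditivity appears, for another functional, in \cite{CHL}. We have not seen the ingredients combined as below, nor the estimate \eqref{rate}. The use of H\"older's inequality in Lemma \ref{avg} is taken from \cite{BGM}.

\subsection{Notations}

Functions are complex valued, and integrals are over $\R^N$ unless otherwise stated. Since $|\nabla|u||\le|\nabla u|$, the number $m$ is also the infimum over real functions. We write $B(z,r)$ for a ball, $B(z,r)^C$ for its complement, and
\[
\langle f_1,f_2\rangle=\Re\int f_1\bar f_2,\qquad T(u)=\frac12\int|\nabla u|^2,\qquad F(u)=\int W(|u|),
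\]
so that $J=T+F$. We always take $0<h\le1$. Constants $C$ do not depend on $h$ or $t$. The hypotheses give
\begin{gather}
|W(s)|+s|W'(s)|\le C(s^{p_1}+s^{p_2}),\qquad W(s)\ge-C(s^2+s^\nu),\label{Wb}\\
|x|+|\nabla V(x)|\le C(1+V(x))^\mu .\label{Vb}
\end{gather}

\section{Basic properties of NSE}

\subsection{Charge and energy}

Let $L=-\frac{h^2}2\Delta+V$ and $W_h(\psi)=h^{-\alpha-\gamma}W(h^\gamma|\psi|)$, and let $g(\psi)$ be the nonlinear term in \eqref{Ph}. The equation reads
\[
ih\,\partial_t\psi=L\psi+g(\psi),
\]
and $2g$ is the gradient of $W_h$ on $\mathbb C=\R^2$. Since $p_2<2^*$, we have $H^2\subset L^r$ for $2\le r\le2p_2-2$. So $g:H^2\to L^2$ is continuous, by \eqref{Wb}. The equation and (i) then give $V\psi\in C^0(\R,L^2)$, and by \eqref{Vb} the same holds for $x_k\psi$ and $(\partial_kV)\psi$.

Let $A$ be one of the symmetric operators $1$, $x_k$, $-ih\partial_k$, $L$. Then $A\psi\in C^0(\R,L^2)$ and
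\[
\langle A\psi(s),\psi(s)\rangle-\langle A\psi(t),\psi(t)\rangle=\langle A\psi(s)+A\psi(t),\,\psi(s)-\psi(t)\rangle .
\]
Dividing by $s-t$ and letting $s\to t$, we obtain
\begin{equation}\label{diff}
\frac d{dt}\langle A\psi,\psi\rangle=2\langle A\psi,\partial_t\psi\rangle .
\end{equation}

\begin{lemma}\label{cons}
The charge $\|\psi\|_{L^2}^2$ and the energy $E_h(\psi)=\langle L\psi,\psi\rangle+\int W_h(\psi)$ do not depend on $t$.
\end{lemma}

\begin{proof}
By the equation,
\begin{equation}\label{cont}
2\Re(\bar\psi\,\partial_t\psi)=-\operatorname{div}\mathbf j,\qquad \mathbf j=h\,\Im(\bar\psi\nabla\psi).
\end{equation}
An integrable vector field with integrable divergence has $\int\operatorname{div}=0$, so the charge is constant. The mean value theorem and the continuity of $g$ give $\frac d{dt}\int W_h(\psi)=2\langle g(\psi),\partial_t\psi\rangle$. Hence, by \eqref{diff},
\[
\frac d{dt}E_h(\psi)=2\langle L\psi+g(\psi),\partial_t\psi\rangle=2\langle ih\,\partial_t\psi,\partial_t\psi\rangle=0 .\qedhere
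\]
\end{proof}

\subsection{Rescaling}

Put $u(t,y)=h^\gamma\psi(t,h^\beta y)$. Since $2\beta-2=\kappa$, a change of variables gives
\begin{gather*}
\|\psi\|_{L^2}^2=h^{N\beta-2\gamma}\|u\|_{L^2}^2,\\
E_h(\psi)=h^{N\beta-\alpha-\gamma}\Big(J(u)+h^\kappa\int V(h^\beta y)|u|^2dy\Big).
\end{gather*}
Given $M>0$, we call the datum $\varphi_h$ \emph{admissible} if $u(0)\in S_\sigma$ and
\begin{equation}\label{adm}
J(u(0))+h^\kappa\int V(h^\beta y)|u(0,y)|^2dy\le m+Mh^\kappa .
\end{equation}
A condition of this form is also used in \cite{BGM2}. By Lemma \ref{cons}, both requirements then hold at every time. Since $V\ge0$ and $J\ge m$ on $S_\sigma$, we get for all $t\in\R$
\begin{equation}\label{apriori}
u(t)\in S_\sigma,\qquad J(u(t))-m\le Mh^\kappa,\qquad \int V(x)\rho(t,x)\,dx\le\frac M{\sigma^2}.
\end{equation}

\section{Preliminary results}

\subsection{Dynamics of the barycenter}

The following is Ehrenfest's theorem.

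\begin{prop}\label{ehr}
The barycenter is well defined and of class $C^2$, and
\begin{equation}\label{newton}
\dot q_h=\frac{\int\mathbf j}{\|\psi\|_{L^2}^2},\qquad \ddot q_h(t)=-\int\nabla V(x)\rho(t,x)\,dx .
\end{equation}
\end{prop}

\begin{proof}
Since $x_k\psi\in L^2$, the field $x_k\mathbf j$ and its divergence are integrable. So \eqref{diff} and \eqref{cont} give
\[
\frac d{dt}\int x_k|\psi|^2=-\int x_k\operatorname{div}\mathbf j=\int\mathbf j_k=\langle-ih\partial_k\psi,\psi\rangle .
\]
We apply \eqref{diff} once more and use $\langle\partial_k\psi,\Delta\psi\rangle=0$:
\[
\frac d{dt}\int\mathbf j_k=2\langle\partial_k\psi,L\psi+g(\psi)\rangle=\int\partial_k\big(V|\psi|^2+W_h(\psi)\big)-\int(\partial_kV)|\psi|^2 .
\]
The first integral on the right vanishes, because $V|\psi|^2$ and $W_h(\psi)$ belong to $W^{1,1}$. The second is continuous in $t$. It remains to divide by the charge, which is constant.
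\end{proof}

\subsection{Concentration estimates}

\begin{lemma}\label{bounds}
There is $C>0$ such that every $u\in S_\sigma$ with $J(u)\le m/2$ satisfies
\[
C^{-1}\le T(u)\le C,\qquad \int\big(|u|^{p_1}+|u|^{p_2}\big)\le C .
\]
\end{lemma}

\begin{proof}
On $S_\sigma$, the Gagliardo--Nirenberg inequality reads $\int|u|^r\le C_r\,T(u)^{N(r-2)/4}$ for $2<r<2^*$. By \eqref{Wb},
\[
0>J(u)\ge T(u)-C-C\,T(u)^{N(\nu-2)/4}.
\]
The last exponent is less than $1$, and both upper bounds follow. The lower bound follows from
\[
0<\frac{|m|}2\le-F(u)\le C\big(T(u)^{N(p_1-2)/4}+T(u)^{N(p_2-2)/4}\big).\qedhere
\]
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{conc}
There is $C>0$ with the following property. For every $u\in S_\sigma$ with $J(u)\le m/2$ and every $R\ge2$, there is $z\in\R^N$ such that
\[
\frac1{\sigma^2}\int_{B(z,R)^C}|u|^2\le C\Big(J(u)-m+\frac1R\Big).
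\]
\end{prop}

\begin{proof}
Let
\[
\theta=\max_{z\in\R^N}\frac1{\sigma^2}\int_{B(z,R)}|u|^2\in(0,1].
\]
The maximum exists because the integral is continuous in $z$ and tends to $0$ at infinity. We have to bound $1-\theta$.

\smallskip\noindent\emph{Step 1. Dilation.} Let $v\in H^1$ have $\|v\|_{L^2}^2=\lambda\sigma^2$ with $0<\lambda\le\theta$. The function $v(\lambda^{1/N}\,\cdot)$ belongs to $S_\sigma$, so $m\le\lambda^{2/N-1}T(v)+\lambda^{-1}F(v)$. Multiplying by $\lambda$ and using $\lambda\le\theta$, we get
\begin{equation}\label{dil}
\frac m{\sigma^2}\|v\|_{L^2}^2\le\theta^{2/N}T(v)+F(v).
\end{equation}
This also holds for $v=0$.

\smallskip\noindent\emph{Step 2. Averaging.} Let $\chi(y)=\min\{1,(R-|y|)_+\}$, let $D=\int\chi^2$, and let $\Sigma$ be the shell $\{R-1<|y|<R\}$. Off $\Sigma$ the function $\chi$ equals $0$ or $1$. Moreover $|\nabla\chi|=\mathbf 1_\Sigma$ almost everywhere, and
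\[
\frac{|\Sigma|}D\le\Big(\frac R{R-1}\Big)^N-1\le\frac CR .
\]
By the definition of $\theta$, inequality \eqref{dil} applies to $u_z=\chi(\cdot-z)u$ for every $z$. We integrate it over $z\in\R^N$. By Fubini's theorem,
\[
\int\|u_z\|_{L^2}^2\,dz=D\sigma^2,\qquad \int T(u_z)\,dz=D\,T(u)+\frac{\sigma^2}2|\Sigma| ;
\]
the cross term in $|\nabla u_z|^2$ drops out because $\int\nabla(\chi^2)=0$. Likewise,
\[
\int F(u_z)\,dz-D\,F(u)=\int_\Sigma\int\Big[W\big(\chi(\xi)|u(y)|\big)-\chi(\xi)^2W\big(|u(y)|\big)\Big]dy\,d\xi ,
\]
which is at most $C|\Sigma|$ by \eqref{Wb} and Lemma \ref{bounds}. After division by $D$, the integrated inequality becomes
\[
m\le\theta^{2/N}T(u)+F(u)+\frac CR,
\]
that is,
\[
\big(1-\theta^{2/N}\big)\,T(u)\le J(u)-m+\frac CR .
\]
Since $1-\theta^{2/N}\ge\frac2N(1-\theta)$ by concavity, and $T(u)\ge C^{-1}$ by Lemma \ref{bounds}, the claim follows.
\end{proof}

\section{The main result}

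\subsection{Averages of a concentrated density}

\begin{lemma}\label{avg}
Let $\rho$ be a probability density on $\R^N$ with
\[
\int V\rho\le\Lambda,\qquad \int_{B(z,r)^C}\rho\le\eps,\qquad\text{where } 0<r\le1,\ \eps\le\tfrac12 .
\]
Then, with $C$ depending only on $N$, $V$ and $\Lambda$, we have $|z|\le C$ and
\[
\Big|\int x\rho-z\Big|+\Big|\int\nabla V\rho-\nabla V(z)\Big|\le C\big(r+\eps^{1-\mu}\big).
\]
\end{lemma}

\begin{proof}
The ball $B(z,r)$ carries at least half of the mass, so it contains a point where $V\le2\Lambda$. By \eqref{V2}, $|z|\le C$. Let $\Phi(x)$ be either $x$ or $\nabla V(x)$. Then $|\Phi-\Phi(z)|\le Cr$ on the ball, since $\Phi$ is $C^1$, and $|\Phi-\Phi(z)|\le C(1+V)^\mu$ everywhere, by \eqref{Vb}. H\"older's inequality gives
\[
\int|\Phi-\Phi(z)|\,\rho\le Cr+C\int_{B(z,r)^C}(1+V)^\mu\rho\le Cr+C(1+\Lambda)^\mu\eps^{1-\mu}.\qedhere
\]
\end{proof}

\subsection{The equation of motion}

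\begin{theorem}\label{general}
Suppose that (i), (ii), (iii) hold and that $\alpha>\gamma$. For every $M>0$ there are $C,h_0>0$ such that $H_h=\ddot q_h+\nabla V(q_h)$ satisfies \eqref{rate} whenever $h<h_0$ and $\varphi_h$ is admissible.
\end{theorem}

\begin{proof}
Fix $t$. By \eqref{apriori}, for small $h$ we may apply Proposition \ref{conc} to $u(t)$ with $R=h^{-\kappa/2}$. Since $h^\beta R=h$, in the variable $x$ this gives a point $z$ with
\[
\int_{B(z,h)^C}\rho(t,x)\,dx\le Ch^{\kappa/2}.
\]
Now \eqref{apriori}, Lemma \ref{avg} and \eqref{newton} give $|z|\le C$ and
\[
|q_h(t)-z|+|\ddot q_h(t)+\nabla V(z)|\le C\big(h+h^{(1-\mu)\kappa/2}\big).
\]
As $\nabla V$ is Lipschitz on bounded sets, \eqref{rate} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We only have to check that the datum \eqref{datum} is admissible and to compute $q_h(0)$ and $\dot q_h(0)$. Put $f=U+w_h$ and $I=\Im\int\bar f\nabla f$. Since $U$ is real, $|I|\le Ch^\kappa$. By \eqref{Wb} and Sobolev's inequality, $J$ is Lipschitz on bounded subsets of $H^1$. Therefore
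\begin{equation}\label{J0}
J(u(0))=J(f)+h^{\kappa/2}\,\mathbf v\cdot I+\tfrac12h^\kappa\sigma^2|\mathbf v|^2\le m+Ch^\kappa .
\end{equation}
In view of \eqref{small}, it remains to bound $\int V(q_0+h^\beta y)U^2dy$ uniformly in $h$. By \eqref{V1}, $|\nabla V^{1-b}|\le1$ for $|x|>R_1$, so $V$ grows at most polynomially. It is thus enough to know that $U$ decays exponentially, and we recall the standard argument.

The functions $\lambda U(\lambda^{2/N}\cdot)$ lie in $S_\sigma$, and their energy $\lambda^{4/N}T(U)+\lambda^{-2}F(\lambda U)$ is minimal at $\lambda=1$. Hence $\int W'(U)U=2F(U)-\frac4NT(U)$. Testing \eqref{eqU} with $U$ then gives $\omega\sigma^2=m-\frac2NT(U)<0$. Being radial and in $H^1$, $U$ tends to $0$ at infinity. So $\Delta U\ge|\omega|U$ outside a ball, and the maximum principle gives $U\le Ce^{-\sqrt{|\omega|}\,|y|}$ there. This proves \eqref{adm}, and Theorem \ref{general} gives \eqref{rate}.

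Finally, by \eqref{newton} and a change of variables,
\begin{equation}\label{initial}
q_h(0)=q_0+\frac{h^\beta}{\sigma^2}\int y\,|f|^2dy,\qquad \dot q_h(0)=\mathbf v+\frac{h^{-\kappa/2}}{\sigma^2}\,I .
\end{equation}
These equal $q_0$ and $\mathbf v$ when $f$ is real and $\int y|f|^2dy=0$. In general $\dot q_h(0)-\mathbf v=O(h^{\kappa/2})$. The mass of $\rho(0,\cdot)$ outside $B(q_0,h)$ is $\sigma^{-2}\int_{|y|>h^{-\kappa/2}}|f|^2$, which tends to $0$. So $q_h(0)\to q_0$ by Lemma \ref{avg}.
\end{proof}

\begin{rem}
In \cite[Section 4.2]{BGM}, $f$ is real and the phase $\mathbf v\cdot x$ is replaced by any $S_h$ with $\|\nabla S_h\|_{L^\infty}\le K$. In place of \eqref{J0} one then has $J(u(0))\le J(f)+\frac12h^\kappa\sigma^2K^2$. These data are therefore admissible too, and Theorem \ref{general} applies to them.
\end{rem}

\end{document}
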